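# Smith normal forms and submodule lattices of finite symplectic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler, Sin and Xiang computed the $p$-ranks of the incidence matrices between points and flats of the symplectic polar space $W(2m-1,q)$, $q=p^t$. We determine the Smith normal forms of these matrices for all odd $q$, and for the quadrangle $W(3,q)$ for every $q$. For odd $q$ and $t\ge2$ we also determine all $\mathrm{Sp}(2m,q)$-submodules of the space of $\mathbb F_q$-valued functions on the standard module.

## 1. Introduction

Let $k=\mathbb F_q$ with $q=p^t$, and let $V$ be a symplectic space over $k$ of dimension $2m\ge4$, with point set $P$. Let $\mathcal I_r$ consist of the totally isotropic $r$-subspaces if $1\le r\le m$, and of the perpendicular spaces of the members of $\mathcal I_{2m-r}$ if $m<r<2m$. Let $A_r$ be the incidence matrix of $\mathcal I_r$ against $P$. Its row lattice $\Lambda_r\subseteq\mathbb Z^P$ is spanned by the characteristic functions $\chi_L$, $L\in\mathcal I_r$.

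Put $R=m(p-1)$ and $\theta_r=(q^r-1)/(q-1)$. Let $d_\lambda$ be the coefficient of $Y^\lambda$ in $(1+Y+\dots+Y^{p-1})^{2m}$. The index $j$ is always read modulo $t$.

### Previous results

* **Ranks.** After work of Sastry and Sin [SS], de Caen and Moorhouse [CM] and Sin [S1], the $p$-rank of every $A_r$ was found by Chandler, Sin and Xiang, in [CSX2] for odd $q$ and in [CSX3] for even $q$. For the lines of $W(3,q)$ it is
$$1+\alpha_1^t+\alpha_2^t,\qquad \alpha_{1,2}=\tfrac{p(p+1)^2}{4}\pm\tfrac{p(p^2-1)}{12}\sqrt{17}.\tag{1}$$
The known proofs for odd and even $q$ are different.
* **Smith forms.** The $p$-rank counts only the invariant factors prime to $p$. Lataille [Lat] found the elementary divisors over prime fields. The analogous problem for all $r$-subspaces of a projective space was solved in [CSX1]. See [S2] for a survey.
* **Submodules.** Let $k[V]$ be the space of functions $V\to k$. Its submodule lattice is known for $\mathrm{GL}(V)$ [BS], and for $\mathrm{Sp}(V)$ when $q$ is an odd prime [S1]. For odd $q$ and $t\ge2$, [CSX2] describes the submodules generated by certain basis functions, and points out that not every submodule is a sum of these.

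To my knowledge, neither the Smith forms nor the full submodule lattice was known for general $t$.

### New results

**Theorem 1.** *Let $q$ be odd and $r\ne m$. Then $\chi_W\in\Lambda_r$ for every $r$-subspace $W$ of $V$.*

So $A_r$ has the same row lattice as the matrix treated in [CSX1]. By the main theorem of that paper, $\mathbb Z^P/\Lambda_r$ is the product of a cyclic group of order $\theta_r$ and a $p$-group, and $p^a$ is a $p$-adic elementary divisor of $A_r$ with multiplicity
$$\delta_{a,0}+\sum_{s}\prod_j d_{ps_{j+1}-s_j}.$$
The sum is over $s\in\{1,\dots,2m-1\}^t$ with $\sum_j\max(0,r-s_j)=a$.

The case $r=m$ needs some notation. Place the *digits* $j\in\mathbb Z/t$ on a circle, with *edge* $j$ joining digits $j-1$ and $j$. A *pattern* is a pair $\pi=(u,F)$ with $u\in\{-m,\dots,m\}^t$ and $F\subseteq\{j:u_j=u_{j+1}=0\}$. Put $w(\pi)=\prod_jw_j$, where
$$w_j=\begin{cases}p^m&j\in F,\\ d_R-p^m&u_j=u_{j+1}=0,\ j\notin F,\\ d_{R+pu_{j+1}-u_j}&\text{otherwise.}\end{cases}$$

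Delete the edges $j$ with $u_j=0$. The connected components other than the singletons $\{j\}$, $j\in F$, are the *arcs* $C_1,\dots,C_n$, in cyclic order. If $u$ has no zero entry, the whole circle is the only arc. Let $\ell_i$ be the number of deleted edges between $C_i$ and $C_{i+1}$. For $I,J\subseteq\mathbb Z/n$ define:

* $\ell(I)=\sum_{i\in I}\ell_i$;
* $h(J)=\sum_j\max(u^J_j,0)$, where $u^J$ is $u$ with its sign changed on the edges of the arcs $C_i$, $i\in J$;
* $\partial J=\{i:\text{exactly one of } i,i+1\text{ lies in }J\}$.

Let $H_\pi$ be the $2^n\times2^n$ matrix whose $(I,J)$ entry is $p^{\ell(I)+h(J)}$ if $I\subseteq\partial J$, and $0$ otherwise. For $n=0$ put $H_\pi=(1)$. Write $e_a(\cdot)$ for the multiplicity of $p^a$ as a $p$-adic elementary divisor.

**Theorem 2.** *Suppose that $q$ is odd or $m=2$. Then $A_m$ has rank $1+\frac{q(q^m-1)(q^{m-1}+1)}{2(q-1)}$, its nonzero invariant factors are powers of $p$, and*
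$$e_a(A_m)=\sum_\pi 2^{-n(\pi)}\,w(\pi)\,e_a(H_\pi)\qquad(a\ge0).$$

The blocks $H_\pi$ have size at most $2^t$, whatever $p$ and $m$ are. The case $a=0$ is the rank formula of [CSX2], and it gives a single proof of (1) for all $p$.

**Corollary 3.** *For $W(3,q)$ with $q$ odd, the largest invariant factor of $A_2$ is $p^{\lfloor t/2\rfloor}$. If $t=4$, then, with $b_i=\binom{p+i}{3}$ and $s=p(p-1)(2p-1)/6$,*
$$e_2(A_2)=2b_2^2b_0^2+b_0^4+16b_1^2b_0s+32b_1^4+s^2(2p^4+4p^2s+3s^2).$$

Together with (1) and the rank, this gives closed forms for $t\le4$. For $q=9,27,81$ the nonzero invariant factors, with multiplicities written as exponents, are
$$1^{425}\,3^{26},\qquad 1^{8353}\,3^{2232},\qquad 1^{168225}\,3^{84000}\,9^{20098}.$$

Unlike (1), the general answer is not given by polynomials in $p$ valid for all odd primes.

**Proposition 4.** *For fixed $m$ and $t$ there are polynomials $f_a$ with $e_a(A_m)=f_a(p)$ for all sufficiently large $p$. However, if $p\ge5$, $m=2$ and $t=4p+6$, then $e_a(A_2)\ne f_a(p)$ for some $a$.*

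For the last result, the *letters* are the nonzero integers in $[-R,R]$ and two symbols $0^+,0^-$ of numerical value $0$. Let $U$ be the $k$-space with basis the words $(a_j)_{j\in\mathbb Z/t}$ in these letters. Two words are *similar* if they differ only in the signs of nonzero letters. Let $U_{\mathbf c}$ be the span of a similarity class $\mathbf c$.

A *move* is given by an index $j$ and letters $\alpha,\beta,\alpha',\beta'$ whose values satisfy $\alpha'=\alpha-p$ and $\beta'=\beta+1$. It is the linear map on $U$ that replaces $(a_{j-1},a_j)$ by $(\alpha',\beta')$ when $(a_{j-1},a_j)=(\alpha,\beta)$, and kills all other words.

**Theorem 5.** *Let $q$ be odd and $t\ge2$. The lattice of all $k\mathrm{Sp}(V)$-submodules of $k[V]$ is isomorphic to the lattice of subspaces $N\subseteq U$ that satisfy $N=\bigoplus_{\mathbf c}(N\cap U_{\mathbf c})$ and are stable under all moves.*

The submodules of [CSX2] correspond to subspaces generated by a single word. We do not treat the Smith form for even $q$ when $m\ge3$.

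**Method.** We apply the partial Fourier transform familiar from the Weil representation. It turns the lattice spanned by the Lagrangians into a ring, and Dwork's splitting function gives generators of this ring one digit at a time. The use of Teichmüller monomials and Stickelberger's theorem follows [Ax, CSX1]. The operators in Section 6 are closely related to the shift operators of [CSX2].

## 2. The Fourier model

Write $V=k^m\times k^m$, with form $x\cdot y'-x'\cdot y$. In Sections 2 and 3, characteristic functions are functions on $V$. For a nontrivial additive character $\psi$ of $k$, put
$$\tilde f(x,z)=\sum_yf(x,y)\psi(y\cdot z).$$
The Lagrangians are the spaces $L=\{(x,y):x\in W,\ y\in Sx+W^\circ\}$, where $W\le k^m$, $W^\circ$ is its annihilator, and $S$ is a symmetric matrix. For such $L$,
$$\tilde\chi_L(x,z)=q^{m-\dim W}\,1_W(x)\,1_W(z)\,\psi(z\cdot Sx).\tag{2}$$
Let $\tau$ interchange $x$ and $z$.

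We first dispose of the primes other than $p$. This part is not claimed to be new; compare [LST].

**Lemma 6.** *Over every field of characteristic different from $p$, the matrix $A_m$ has the rank stated in Theorem 2.*

*Proof.* Extend the field so that $\psi$ exists; the transform is then invertible. The functions (2) are invariant under the group generated by $\tau$ and the maps $(x,z)\mapsto(cx,c^{-1}z)$. This group has $1+\theta_m$ orbits on which $x=0$ or $z=0$. By unique factorization, its other orbits correspond to the $(q-1)\theta_m(\theta_m+1)/2$ nonzero products $xz\in\mathrm{Sym}^2k^m$.

The functions $\psi(z\cdot Sx)$ span all functions of $xz$. The functions (2) with $\dim W\le1$ and $S=0$ restrict to a basis on the first $1+\theta_m$ orbits. So the span of (2) consists of all invariant functions, and has the stated dimension.

The transform of the delta function $\delta_0$ is $1_{x=0}$, which is not $\tau$-invariant. Hence restriction to $V\setminus\{0\}$ does not lower the dimension. ∎

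Let $\mathrm{AH}(Y)=\exp\sum_{i\ge0}Y^{p^i}/p^i\in1+Y+Y^2\mathbb Z_p[[Y]]$. Let $\gamma$ be a zero of $\sum_i Y^{p^i}/p^i$ of valuation $1/(p-1)$. Choose $\varpi$ with $\varpi^2=\gamma$ and put $O=\mathbb Z_q[\varpi]$, a discrete valuation ring with residue field $k$. Write $\sim$ for equality up to a unit of $O$, and set
$$\rho=\varpi^{p-1},\qquad\text{so that }\rho^2\sim p.$$
Let $\hat c$ be the Teichmüller lift of $c\in k$, and let $s(b)$ be the base-$p$ digit sum of $b$. We use two classical facts.

* (Dwork [Dw, §4].) $\psi(c)=\prod_j\mathrm{AH}(\gamma\hat c^{\,p^j})$ is a nontrivial additive character. We use this $\psi$ from now on.
* (Stickelberger; see [Ax].) $\psi(c)=\sum_{b=0}^{q-1}g_b\hat c^{\,b}$, where $g_0=1$ and $g_b\sim\gamma^{s(b)}$.

For $b\in\{0,\dots,q-1\}^m$ put $g_b=\prod g_{b_i}$ and $s(b)=\sum s(b_i)$. The matrix $(\hat y^{\,b})_{y,b}$ is invertible over $O$, because it is invertible over $k$. Therefore the transform of the lattice $O^V$ has the basis
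$$\gamma^{s(b)}\hat x^a\hat z^b,\qquad a,b\in\{0,\dots,q-1\}^m.\tag{3}$$

Let $\mathcal P_j=O[X_{ij},Z_{ij}:1\le i\le m]$ and $\mathcal P=\bigotimes_j\mathcal P_j$. Define a ring homomorphism from $\mathcal P$ to functions of $(x,z)$ by
$$\operatorname{ev}X_{ij}=\varpi\hat x_i^{\,p^j},\qquad\operatorname{ev}Z_{ij}=\varpi\hat z_i^{\,p^j}.$$
Then
$$\operatorname{ev}X_{ij}^p=\rho\operatorname{ev}X_{i,j+1},\qquad\operatorname{ev}Z_{ij}^p=\rho\operatorname{ev}Z_{i,j+1}.\tag{4}$$
The involution $\tau$ acts on $\mathcal P$ by interchanging $X$ and $Z$, and commutes with $\operatorname{ev}$.

Let $\mathcal P_j[\mu]$ be spanned by the monomials with $\deg_X-\deg_Z=\mu$. A monomial $M=\prod M_j$, with $M_j\in\mathcal P_j[\mu_j]$, is *admissible of type* $u\in\mathbb Z^t$ if $\mu_j=pu_{j+1}-u_j$ for all $j$. Equivalently,
$$(q-1)u_j=\sum_{i=0}^{t-1}p^i\mu_{j+i}\quad\text{for all }j.\tag{5}$$
It is *reduced* if all its exponents are less than $p$. Put $|u|=\sum|u_j|$.

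Let $\mathcal Q_j\subseteq\mathcal P_j[0]$ be the subalgebra generated by the quadrics
$$X_{ij}Z_{ij}\qquad\text{and}\qquad X_{ij}Z_{lj}+X_{lj}Z_{ij}\quad(i\ne l).$$
Put $B=\operatorname{ev}\bigl(\bigotimes_j\mathcal Q_j\bigr)$, and let $\Lambda$ be the $O$-span of the functions (2).

**Lemma 7.**

(a) *The functions $\psi(z\cdot Sx)$, with $S$ symmetric, span $B$. For an arbitrary matrix $N$, we have $\psi(z\cdot Nx)\in\operatorname{ev}\bigotimes_j\mathcal P_j[0]$.*

(b) *$\Lambda$ is the algebra generated by $B$ and the functions $\rho^{|u|}\operatorname{ev}(M+\tau M)$. Here $M\neq1$ is a reduced admissible monomial in the $X_{ij}$ alone, and $u$ is its type.*

(c) *If $M$ is a monomial in the $X_{ij}$ of degree $p-1$ in every digit, then $\rho^{-t}\operatorname{ev}M$ is an $O$-combination of the functions $1_{\lambda\cdot x\ne0}$, $\lambda\in k^m$.*

*Proof.* All submodules of $O^V$ are closed, so we may use convergent series.

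(a) The second assertion follows at once from Dwork's formula. For the first, the span $B_0$ in question is the algebra generated by the functions $\psi(cx_iz_i)$ and $\psi(cx_iz_l)\psi(cx_lz_i)$. With $a_j=\operatorname{ev}X_{ij}Z_{lj}$ and $b_j=\operatorname{ev}X_{lj}Z_{ij}$, the latter function equals
$$\prod_j\mathrm{AH}(\hat c^{\,p^j}a_j)\,\mathrm{AH}(\hat c^{\,p^j}b_j).$$
The $j$th factor is symmetric in $a_j,b_j$. It is therefore a power series in $a_j+b_j$ and $a_jb_j=\operatorname{ev}(X_{ij}Z_{ij}\cdot X_{lj}Z_{lj})$.

So the product lies in $B$. It is congruent to $1+\sum_j\hat c^{\,p^j}(a_j+b_j)$ modulo $\mathfrak n^2$, where $\mathfrak n$ is the ideal of $B$ generated by the quadrics. The analogous statements hold for $\psi(cx_iz_i)$. Thus $B_0\subseteq B$.

As $c$ runs over an $\mathbb F_p$-basis of $k$, the matrix $(\hat c^{\,p^j})$ is invertible. Hence every quadric lies in $B_0+\mathfrak n^2$, and so $B=B_0+\mathfrak n^e$ for all $e$. Since $\mathfrak n^e\subseteq\gamma^eO^V$, we get $B=B_0$.

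(b) By (2), $\Lambda$ is the algebra generated by $B$ and the functions $q1_{\lambda\cdot x=0}1_{\lambda\cdot z=0}$. Put $\kappa_\lambda(x)=-q1_{\lambda\cdot x\ne0}$. We have
$$q1_{(\lambda\cdot x)(\lambda\cdot z)=0}=\sum_c\psi\bigl(c(\lambda\cdot x)(\lambda\cdot z)\bigr)\in B.$$
By inclusion–exclusion, we may therefore replace the extra generators by $\kappa_\lambda(x)+\kappa_\lambda(z)$. Now
$$\kappa_\lambda(x)=\sum_c\bigl(\psi(c\lambda\cdot x)-1\bigr)=(q-1)\sum_ag_a\hat\lambda^a\hat x^a,$$
summed over $a\ne0$ with $q-1\mid\sum a_i$. Since $(\hat\lambda^a)$ is invertible, the $\kappa_\lambda$ and these $g_a\hat x^a$ have the same span.

The reduced monomial $M$ corresponding to $a$ has all $u_j>0$ by (5), and $s(a)=(p-1)|u|$. Thus $g_a\hat x^a\sim\rho^{|u|}\operatorname{ev}M$, which proves (b).

(c) Here $\rho^{-t}\operatorname{ev}M=\hat x^a$ and $g_a\sim q$. Express $g_a\hat x^a$ in terms of the $\kappa_\lambda$ and divide by $q$. ∎

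## 3. The Lagrangian lattice

In this section $p$ is odd or $m=2$.

**Lemma 8.** *As a $\mathcal Q_j$-module, $\mathcal P_j[\mu]$ is generated by:*

* *the monomials of degree $\mu$ in the $X_{ij}$, if $\mu>0$;*
* *the monomials of degree $-\mu$ in the $Z_{ij}$, if $\mu<0$;*
* *$1$ and the $X_{ij}Z_{lj}$, if $\mu=0$.*

*Proof.* Drop the index $j$ and put $Q_{il}=X_iZ_l+X_lZ_i$. We claim that $X_hX_iZ_l\in\sum_e\mathcal QX_e$. This is clear if $l\in\{h,i\}$. Otherwise use
$$X_i^2Z_l=X_iQ_{il}-X_l(X_iZ_i),\qquad 2X_hX_iZ_l=X_hQ_{il}+X_iQ_{hl}-X_lQ_{hi}.$$
The second identity is needed only when $h,i,l$ are distinct, and then $p$ is odd.

So $\sum_e\mathcal QX_e$ is a $\mathcal P[0]$-module. Every monomial of $\mathcal P[\mu]$ with $\mu>0$ is an $X$-monomial of degree $\mu$ times an element of $\mathcal P[0]$. Every nonconstant monomial of $\mathcal P[0]$ is some $X_iZ_l$ times an element of $\mathcal P[0]$. This proves the cases $\mu\ge0$. For $\mu<0$, apply $\tau$. ∎

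We use two consequences. First, $f+\tau f\in\mathcal Q_j$ for all $f\in\mathcal P_j[0]$. Second, applying (4) to the generators gives
$$\rho^{\nu}\operatorname{ev}\mathcal P_j[\mu]\subseteq\operatorname{ev}\bigl(\mathcal P_{j-1}[p\mu]\,\mathcal Q_j\bigr)\quad\text{if }\nu=|\mu|>0,\text{ or if }\mu=0,\ \nu=2.\tag{6}$$

Let $\sigma\in\{\pm1\}^t$ act on $\mathcal P$ by interchanging $X$ and $Z$ in the digits $j$ with $\sigma_j=-1$. For a set $E$ of edges, put
$$G_E=\{\sigma:\sigma_{j-1}=\sigma_j\text{ for all }j\in E\}.$$
Let $[M]_E$ be the sum of the distinct monomials in the $G_E$-orbit of $M$. If $M$ has type $u$ and $\operatorname{supp}u\subseteq E$, then $\sigma M$ has type $(\sigma_ju_j)_j$ for $\sigma\in G_E$.

**Proposition 9.** *$\Lambda$ is spanned by the functions*
$$\rho^{|u|+2|D|}\operatorname{ev}[M]_{\operatorname{supp}u\,\cup D},\tag{7}$$
*where $M$ is reduced and admissible of type $u$, and $D\subseteq\{j:u_j=0\}$.*

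*Proof.* **$\Lambda$ lies in the span.** For $\nu\in\mathbb N^t$, write $u\preceq\nu$ if every $\nu_j-|u_j|$ is even and nonnegative. Let $\mathcal A_\nu$ consist of the $G_{\operatorname{supp}\nu}$-invariant polynomials all of whose monomials are admissible of type $\preceq\nu$.

Clearly $\mathcal A_\nu\mathcal A_{\nu'}\subseteq\mathcal A_{\nu+\nu'}$, so $\Lambda'=\sum_\nu\rho^{|\nu|}\operatorname{ev}\mathcal A_\nu$ is a ring. It contains $B$ (take $\nu=0$) and the other generators in Lemma 7(b) (take $\nu=u$). Hence $\Lambda\subseteq\Lambda'$.

The module $\mathcal A_\nu$ is spanned by orbit sums $f=[M]_{\operatorname{supp}\nu}$. We show by induction on $\deg M$ that $\rho^{|\nu|}\operatorname{ev}f$ lies in the span of (7). If $M$ is reduced, it is a multiple of (7) with $D=\operatorname{supp}\nu\setminus\operatorname{supp}u$.

Otherwise some $M_j$ is not reduced. In each monomial of $f$, replace $X_{ij}^{pc+d}$, where $0\le d<p$, by $X_{ij}^dX_{i,j+1}^c$, and likewise for $Z$. Call the result $f'$. The total number $e>0$ of carries is the same for all monomials of $f$, so $\operatorname{ev}f=\rho^e\operatorname{ev}f'$.

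Let $\nu'$ be $\nu$ with $e$ added to $\nu_{j+1}$. An $X$-carry lowers $u_{j+1}$ by one, a $Z$-carry raises it by one, and the other entries of the type do not change. Also, carrying commutes with every $\sigma$ that has $\sigma_j=\sigma_{j+1}$. Therefore $f'\in\mathcal A_{\nu'}$. Since $\rho^{|\nu|}\operatorname{ev}f=\rho^{|\nu'|}\operatorname{ev}f'$ and $\deg f'<\deg f$, induction applies.

**The functions (7) lie in $\Lambda$.** We first prove the following claim.

> Let $M$ be admissible of type $u$, not necessarily reduced. Let $b,\dots,c$ be at most $t$ consecutive digits with $u_b=u_{c+1}=0$. For $b<j\le c$, put $\nu_j=|u_j|$ if $u_j\ne0$ and $\nu_j=2$ otherwise. Then $N=M_b\cdots M_c$ satisfies $\rho^{\nu_{b+1}+\dots+\nu_c}\operatorname{ev}(N+\tau N)\in B$.

Indeed, $M_c\in\mathcal P_c[-u_c]$ and $M_{j-1}\in\mathcal P_{j-1}[pu_j-u_{j-1}]$. Downward induction on $j$, using (6), gives
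$$\rho^{\nu_{j+1}+\dots+\nu_c}\operatorname{ev}(M_j\cdots M_c)\in\operatorname{ev}\bigl(\mathcal P_j[-u_j]\,\mathcal Q_{j+1}\cdots\mathcal Q_c\bigr).$$
Take $j=b$ and apply $1+\tau$. The $\mathcal Q_j$ are fixed pointwise by $\tau$, and $(1+\tau)\mathcal P_b[0]\subseteq\mathcal Q_b$. This proves the claim.

Now consider (7), and suppose first that $u$ has a zero entry. If $E=\operatorname{supp}u\cup D$ contains every edge, removing one edge from $D$ does not change $G_E$. So we may assume that $E$ omits some edge. Cutting at the edges outside $E$ divides the circle into intervals. Then $[M]_E$ is a product with one factor for each interval: $N+\tau N$ if $\tau N\ne N$, and $N$ if $\tau N=N$. The claim handles factors of the first kind. A factor of the second kind is a product of quadrics $X_{ij}Z_{ij}$. So (7) lies in $B$.

Suppose finally that $u$ has no zero entry, so that (7) is $\rho^{|u|}\operatorname{ev}(M+\tau M)$. Define a *step* as follows: replace a factor $Z_{ij}$ by $Z_{i,j-1}^p$ where $u_j>0$, or a factor $X_{ij}$ by $X_{i,j-1}^p$ where $u_j<0$. A step lowers $|u_j|$ by one, fixes the other entries of $u$, and multiplies $\operatorname{ev}M$ by $\rho$. So it does not change $\rho^{|u|}\operatorname{ev}(M+\tau M)$.

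Perform steps until an entry of $u$ becomes zero or no step is possible. In the first case exactly one entry is zero, and the claim applies with an interval of $t$ digits.

In the second case we may assume by symmetry that some $u_j>0$. Then digit $j$ contains no $Z$, so $pu_{j+1}=\mu_j+u_j>0$. Going round the circle, the monomial contains no $Z$ at all. The original $M$ then contained no $Z$ either, and Lemma 7(b) applies. ∎

## 4. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** Lemma 6 gives the rank and shows that the nonzero invariant factors are powers of $p$. We have $\chi_L(0)=\theta_m^{-1}\sum_{v\in P}\chi_L(v)$, and $\theta_m$ is a unit of $O$. So indexing the columns by $V$ instead of $P$ does not change the $p$-adic elementary divisors. We must therefore find the elementary divisors of $\Lambda$ in the lattice with basis (3).

Let $M$ be reduced and admissible of type $u$, with $\operatorname{ev}M=\varpi^{s(a)+s(b)}\hat x^a\hat z^b$. Since $s(a)-s(b)=\sum\mu_j=(p-1)\sum u_j$, the corresponding basis element (3) is $f_M=\rho^{-\sum u_j}\operatorname{ev}M$. Hence
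$$\rho^{|u|}\operatorname{ev}M=\rho^{2\sum_j\max(u_j,0)}f_M.$$

Attach to $M$ the pattern $\pi=(u,F)$, where $F$ is the set of $j$ with $u_j=u_{j+1}=0$ and $\tau M_j=M_j$. By (5), $|u_j|\le m$. Exactly $w(\pi)$ reduced monomials have pattern $\pi$.

The $G_{\operatorname{supp}u}$-orbit of $M$ consists of the $2^n$ distinct monomials $M^J$ obtained by applying $\tau$ on the arcs $C_i$, $i\in J$. Each function (7) involves only one such orbit. So the matrix of the functions (7) is block diagonal, with one block for each orbit.

Given $D$, let $I$ be the set of $i$ such that $D$ contains all deleted edges between $C_i$ and $C_{i+1}$. The $G_{\operatorname{supp}u\cup D}$-orbit of $M^{J_0}$ is
$$\{M^J:\partial J\cap I=\partial J_0\cap I\}.$$
It depends on $D$ only through $I$, so we may take $|D|=\ell(I)$.

Let $\varepsilon_i(J)$ be the indicator of $i\in\partial J$. As functions of $J$, the rows of the block are $\rho^{2\ell(I)+2h(J)}$ times a product over $i\in I$ of factors $\varepsilon_i$ or $1-\varepsilon_i$. Expanding these products shows that the rows
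$$\rho^{2\ell(I)+2h(J)}\prod_{i\in I}\varepsilon_i(J)$$
have the same span. Up to unit row and column factors, this matrix is $H_\pi$. Summing over all $M$ counts each block $2^n$ times, which gives the formula. ∎

*Remark.* Modulo $p$, only the row $I=\emptyset$ can be nonzero. So $e_0(A_m)$ counts the orbits containing a monomial of type $u\le0$. For such $u$, a digit with $u_j=u_{j+1}=0$ contributes a factor $(d_R+p^m)/2$, and any other digit contributes $d_{R+pu_{j+1}-u_j}$. With $s_j=u_j+m$, this is the summation formula of [CSX2], which for $m=2$ equals (1).

**Proof of Theorem 1.** Characteristic functions are now functions on $P$, except when we take transforms. Suppose first that $r<m$.

*Primes other than $p$.* Distinct perpendicular points $v,v'$ lie in some $L\in\mathcal I_{r+1}$. The sum of the $r$-subspaces of $L$ through $v$ is $\theta_{r-1}\chi_L+q^{r-1}\chi_v$. Hence $q^{r-1}(\chi_v-\chi_{v'})\in\Lambda_r$. The perpendicularity graph is connected, so $\Lambda_r$ contains $q^{r-1}$ times every vector of sum zero. Thus $q^{r-1}\chi_W\in\Lambda_r$ for every $r$-space $W$. It remains to prove $\chi_W\in O\Lambda_r$.

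*The prime $p$.* For $L\in\mathcal I_{r+1}$, the sum of all $r$-subspaces of $L$ is $\theta_r\chi_L$. It follows that
$$\chi_L,\ \chi_L\chi_H\in O\Lambda_r\quad\text{for all }L\in\mathcal I_{r+1}\text{ and all hyperplanes }H.\tag{8}$$
Every $r$-space is a hyperplane section of an $(r+1)$-space. So by (8) and downward induction it suffices to treat $r=m-1$.

Let $W'$ be any $m$-space and $W$ a hyperplane of $W'$. A random Lagrangian contains on average $\theta_m/(q^m+1)<1$ points of $W'$. So some Lagrangian is complementary to $W'$. Choose symplectic coordinates in which this Lagrangian is $\{x=0\}$, $W'=\{y=Nx\}$, and $W=W'\cap\{x_1=0\}$.

By Lemma 7(a), the transform of $\chi_{W'}-\chi_W$ is
$$\hat x_1^{q-1}\psi(z\cdot Nx)\in\rho^{-t}\operatorname{ev}\bigotimes_j\mathcal P_j[p-1].$$
By Lemmas 8 and 7(c), it lies in $\sum_\lambda1_{\lambda\cdot x\ne0}\,B$. Multiplication by a function of $x$ commutes with the transform. So Lemma 7(a) shows that $\chi_{W'}-\chi_W$ is an $O$-combination of functions $(1-\chi_H)\chi_L$ with $L$ Lagrangian. By (8), it lies in $O\Lambda_{m-1}$.

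The incidence graph of $(m-1)$-spaces and $m$-spaces is connected. So all $\chi_W$ with $\dim W=m-1$ are congruent modulo $O\Lambda_{m-1}$. Some of them lie in $O\Lambda_{m-1}$, hence all do.

*The case $r>m$.* Write $\chi_{W^\perp}=\sum n_i\chi_{L_i}$ with $n_i\in\mathbb Z$ and $L_i\in\mathcal I_{2m-r}$. Counting points gives $\sum n_i=1$, so the relation holds on all of $V$. The symplectic Fourier transform sends $\chi_L$ to $q^{\dim L}\chi_{L^\perp}$. Hence $\chi_W=\sum n_i\chi_{L_i^\perp}$. ∎

## 5. The blocks for odd $p$

Let $p$ be odd and $n\ge1$. Replacing $\varepsilon_i$ by $1-2\varepsilon_i$ in the rows of $H_\pi$ is a triangular row operation, invertible over $\mathbb Z_p$. Since $|\partial J|$ is even and $\partial J=\partial J^c$, complementary rows are then proportional, and so are complementary columns. So $H_\pi$ has the same nonzero elementary divisors as
$$H'_\pi=\Bigl(p^{\ell^*(I)}\,(-1)^{|I\cap\partial J|}\,p^{h^*(J)}\Bigr).$$
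Here $I$ and $J$ are taken modulo complementation, $\ell^*(I)=\min(\ell(I),\ell(I^c))$, and $h^*(J)=\min(h(J),h(J^c))$.

The sign matrix is the character table of $(\mathbb Z/2)^{n-1}$, so all entries of its inverse are $p$-adic units. Looking at the inverse of $H'_\pi$, we see that its largest elementary divisor is $p^{\max\ell^*+\max h^*}$.

By (5), if $w(\pi)\ne0$, then either all $|u_j|<m$, or $u=\pm(m,\dots,m)$. In the latter case $w(\pi)=1$ and $H'_\pi=(1)$.

**Proof of Corollary 3.** We may assume $u\in\{0,\pm1\}^t$. If $u$ has $z$ zero entries, then $\ell^*\le z/2$ and $h^*\le(t-z)/2$. The resulting bound $\lfloor t/2\rfloor$ is attained for $u=0$, $F=\emptyset$.

For $m=2$ we have
$$d_{R\pm(p-1)}=b_2,\quad d_{R\pm p}=b_1,\quad d_{R\pm(p+1)}=b_0,\quad d_{R\pm1}=4b_1,\quad d_R-p^2=2s.$$
For $t=4$, the patterns with $\max\ell^*+\max h^*=2$ are the following, up to rotation. In the first four rows $F=\emptyset$.

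| $u$ | divisors of $H'_\pi$ | contribution to $e_2$ |
|---|---|---|
| $(1,1,-1,-1)$ | $p^2$ | $2b_2^2b_0^2$ |
| $(1,-1,1,-1)$ | $p^2$ | $b_0^4$ |
| $\pm(0,0,1,-1)$ | $p,\ p^2$ | $16b_1^2b_0s$ |
| $(0,\pm1,0,\pm1)$ | $1,\ p^2$ | $32b_1^4$ |
| $0$, with $(\ell_i)=(2,2)$, $(1,1,2)$ or $(1,1,1,1)$ | $p^{\ell^*(I)}$ | $2p^4s^2+4p^2s^3+3s^4$ |

Adding the last column gives the formula. ∎

**Proof of Proposition 4.** For $1\le s,s'<2m$ and every prime $p$,
$$d_{ps'-s}=\sum_{i=0}^{s'-1}(-1)^i\binom{2m}{i}\binom{p(s'-i)-s+2m-1}{2m-1}.$$
So each $w(\pi)$ is a polynomial in $p$.

Let $\delta_r(p)$ be the least valuation of an $r\times r$ minor of $H'_\pi$. Let $\delta_r^\infty$ be the least value of $\sum\ell^*(I)+\sum h^*(J)$ over the nonsingular $r\times r$ submatrices of the sign matrix. Then $\delta_r(p)\ge\delta_r^\infty$. Equality holds for all large $p$, which proves the first assertion.

Equality also holds for every odd $p$ when $r=2^{n-1}$. So the exponents of the elementary divisors of $H'_\pi$ at $p$ are majorized by the exponents for large primes. Their sum of squares is thus strictly smaller unless the two lists agree. Hence
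$$\sum_a a^2e_a(A_m)<\sum_a a^2f_a(p)$$
as soon as one pattern with $w(\pi)>0$ has $\delta_r(p)>\delta_r^\infty$ for some $r$.

Take $m=2$, $n=2p+3$, $t=2n$ and $u=(0,-1,0,-1,\dots)$. Then $w(\pi)>0$, $\ell(I)=|I|$ and $h(J)=|J|$. The submatrix with $|I|,|J|\le2$ is the unique one of its size that minimizes $\sum\ell^*+\sum h^*$. It suffices to show that its sign matrix is nonsingular over $\mathbb C$ and singular over $\mathbb F_p$.

Let $v_i(J)$ be the indicator of $i\in J$, so that $\varepsilon_i=v_i+v_{i+1}-2v_iv_{i+1}$. The functions on $\{J:|J|\le2\}$ have the basis $1,v_i,v_iv_l$. The sign matrix is singular exactly when some nonzero functional $\varphi$ on this space kills $1$, all $\varepsilon_i$ and all $\varepsilon_i\varepsilon_l$. With $\alpha_i=\varphi(v_i)$ and $\beta_{il}=\varphi(v_iv_l)$, the conditions are
$$\alpha_i+\alpha_{i+1}=2\beta_{i,i+1},\qquad\alpha_i=\beta_{i-1,i}+\beta_{i,i+1}-\beta_{i-1,i+1},$$
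$$\beta_{il}+\beta_{i+1,l}+\beta_{i,l+1}+\beta_{i+1,l+1}=0\qquad(l-i\ne0,\pm1).$$

The system is invariant under rotation, and $n$ is odd. So over $\mathbb C$ it suffices to consider $\alpha_i=\zeta^{2i}\alpha$ and $\beta_{i,i+d}=\zeta^{2i+d}\beta(d)$, where $\zeta^n=1$ and $\beta(n-d)=\beta(d)$. With $c=\zeta+\zeta^{-1}$, the conditions become
$$c\alpha=2\beta(1),\qquad\alpha=c\beta(1)-\beta(2),\qquad\beta(d-1)+c\beta(d)+\beta(d+1)=0\quad(2\le d\le n-2).$$
A symmetric solution of the recurrence is determined by its middle value, so it is unique up to a scalar. If $\beta=0$, then $\alpha=0$.

* If $\zeta\ne1$, then $\beta(d)=(-1)^d(\zeta^d-\zeta^{-d})$, so $\beta(2)=-c\beta(1)$ and $\beta(1)\ne0$. The first two equations force $c^2=1$. This implies $3\mid n$, which is false.
* If $\zeta=1$, then $\beta(d)=(-1)^d(n-2d)$. The first two equations are consistent exactly when $2n-6=4p$ vanishes.

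So there is no nonzero solution over $\mathbb C$, while the second case gives one over $\mathbb F_p$. ∎

## 6. Proof of Theorem 5

Let $p$ be odd and $t\ge2$. We determine the image of the group algebra in $\operatorname{End}k[V]$.

Let $T=k[x_i,y_i]/(x_i^p,y_i^p)$. For a nonzero letter $\alpha$, let $T_\alpha$ be the component of degree $R+\alpha$. We use the following facts from [SZ, Lah], recalled in [CSX2, §4].

* The component of degree $R$ is $T_{0^+}\oplus T_{0^-}$. The summands are the eigenspaces of an equivariant involution that sends $x^ay^b$ to a nonzero multiple of its *partner* $x^{\bar b}y^{\bar a}$, where $\bar a_i=p-1-a_i$.
* Every $T_\alpha$ is absolutely simple for the algebraic group $\mathrm{Sp}_{2m}$, and $T_\alpha\cong T_{-\alpha}$ for nonzero $\alpha$.

The highest weights are $(p-1,\dots,p-1,b,0,\dots,0)$ for $\alpha<0$ and $\alpha=0^+$, and $(p-1,\dots,p-1,p-2,p-2)$ for $\alpha=0^-$. They are distinct and restricted. By Curtis's theorem [Ja, II.3.15], these modules remain absolutely simple and pairwise nonisomorphic for the Lie algebra $\mathfrak{sp}(V)$. Let $\mathcal R\subseteq\operatorname{End}T$ be the unital algebra generated by $\mathfrak{sp}(V)$.

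Identify $T^{\otimes t}$ with $k[V]$ as a vector space, by sending a tensor $\bigotimes M_j$ of monomials to $\prod M_j^{p^j}$. Fixing isomorphisms $T_\alpha\cong T_{-\alpha}$, we have
$$T^{\otimes t}=\bigoplus_{\mathbf c}L_{\mathbf c}\otimes U_{\mathbf c},\qquad\mathcal R^{\otimes t}=\prod_{\mathbf c}\operatorname{End}L_{\mathbf c},$$
where $L_{\mathbf c}=\bigotimes_jT_{a_j}$ for any word $(a_j)$ in $\mathbf c$.

For $v\in\mathbb N^t$, put $\mathcal E_v=\bigotimes_j\mathcal E_{v,j}$. Here $\mathcal E_{v,j}=\mathcal R$ if $v_j=v_{j+1}=0$. Otherwise $\mathcal E_{v,j}$ consists of all linear maps $T\to T$ of degree $v_j-pv_{j+1}$. These degree shifts determine $v$, so $\mathcal E=\bigoplus_v\mathcal E_v$ is a graded subalgebra of $\operatorname{End}T^{\otimes t}$. Call $|v|$ the *level*.

Write $\mathbf 1_j$ for the $j$th unit vector. Directly from the definitions,
$$\mathcal E_{\mathbf 1_j}=\bigoplus\operatorname{Hom}(L_{\mathbf c},L_{\mathbf c'})\otimes\phi,\tag{9}$$
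where $\phi:U_{\mathbf c}\to U_{\mathbf c'}$ runs over the nonzero restrictions of moves at $j$. So the subspaces stable under $\mathcal E_0$ and all $\mathcal E_{\mathbf 1_j}$ are exactly the spaces
$$\bigoplus_{\mathbf c} L_{\mathbf c}\otimes(N\cap U_{\mathbf c}),$$
with $N$ as in Theorem 5.

Let $\mathcal G$ be the image of $k\mathrm{Sp}(V)$ in $\operatorname{End}k[V]$.

**Step 1: $\mathcal G\subseteq\mathcal E$, and $\mathcal G$ projects onto $\mathcal E_0$.**

The group $\mathrm{Sp}(V)$ is generated by the maps $(x,y)\mapsto(x,y+Sx)$ and $(x,y)\mapsto(x+Sy,y)$, with $S$ symmetric. Maps of the first kind multiply transforms by $\psi(z\cdot Sx)$. By Lemma 7(a), their $O$-span acts as $B$.

The operator
$$f\mapsto\sum_{c\ne0}\hat c^{\,-p^j}f(x,y-c\mathbf 1_l)$$
multiplies transforms by $(q-1)g_{p^j}\hat z_l^{\,p^j}\sim\gamma\hat z_l^{\,p^j}$, where the unit does not depend on $l$. Modulo $\varpi$, it sends $y_l^e$ to $\binom e{p^j}y_l^{e-p^j}$. By Lucas's theorem, this is $\partial_{y_l}$ acting on tensor factor $j$.

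Therefore $\mathcal G$ is generated by operators $\xi^{(j)}$, where $\xi$ is one of
$$x_i\partial_{y_i},\qquad x_i\partial_{y_l}+x_l\partial_{y_i},$$
or one of these with $x$ and $y$ interchanged. In $\xi^{(j)}$ the derivative acts on factor $j$, and the variable $x_i$ (or $y_i$) acts as multiplication by the function $x_i^{p^j}$ (or $y_i^{p^j}$).

Split this multiplication according to the number $e\in\{0,\dots,t\}$ of carries it causes. The part of $\xi^{(j)}$ with $e=0$ is $\xi$ acting on factor $j$. The part with $e>0$ lies in $\mathcal E_v$ for $v=\mathbf 1_{j+1}+\dots+\mathbf 1_{j+e}$. Since the listed $\xi$ generate $\mathfrak{sp}(V)$, Step 1 follows.

**Step 2: every element of level one is the lowest-level part of an element of $\mathcal G$.**

Consider the elements of $\mathcal G$ whose level-zero part vanishes. By Step 1, their level-one parts form an $\mathcal E_0$-sub-bimodule $\mathcal G_1$ of $\bigoplus_j\mathcal E_{\mathbf 1_j}$. We show that $\mathcal G_1$ is the whole of this sum.

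Write $x=x_1$ and $y=y_1$. Let $\kappa_x\in\operatorname{End}T$ delete the factor $x^{p-1}$ from monomials containing it, and kill all other monomials. Define $\kappa_y$ similarly. The commutator
$$\Theta_j=\bigl[(y\partial_x)^{(j)},(x\partial_y)^{(j-1)}\bigr]$$
has no level-zero part. Its component in $\mathcal E_{\mathbf 1_j}$ acts on factors $j-1,j$ as
$$\kappa_x\partial_y\otimes[y\partial_x,x]=\kappa_x\partial_y\otimes y,$$
and as the identity elsewhere.

We check that this has nonzero projection to every summand of (9). A monomial of degree $R$ whose exponents of $x$ and $y$ do not add up to $p-1$ differs from its partner. So it has nonzero components in both $T_{0^+}$ and $T_{0^-}$, and each component is a combination of the monomial and its partner with nonzero coefficients.

* *The map $\kappa_x\partial_y$.* In every degree from $p$ to $2R$ there is a monomial $x^{p-1}y^bg$, with $b\ge1$ and $g$ free of $x,y$. Its image is $by^{b-1}g$, where $b-1\ne p-1$. Its partner contains no $y$ and is killed. So every component $T_\alpha\to T_{\alpha'}$ with $\alpha'=\alpha-p$ is nonzero.
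* *The map $y$.* It is nonzero in every degree below $2R$. In degrees $R-1$ and $R$, take a monomial $g$ free of $x,y$; this exists since $m\ge2$. In degree $R-1$, the image $yg$ differs from its partner. In degree $R$, the partner of $g$ is killed by $y$. So every component $T_\beta\to T_{\beta'}$ with $\beta'=\beta+1$ is nonzero.

Each summand of (9) is an absolutely simple bimodule, with isomorphism type $(\mathbf c,\mathbf c')$. For fixed $j$ this type determines the move, because $|\alpha|$ and $|\alpha-p|$ determine the value of $\alpha$, while $|\beta|$ and $|\beta+1|$ determine the value of $\beta$.

If $t\ge3$, the type also determines $j$, since the letters change parity exactly at $j-1$ and $j$. Then $\bigoplus_j\mathcal E_{\mathbf 1_j}$ is multiplicity-free, and it equals $\mathcal G_1$.

If $t=2$, a type may occur twice, once for each $j$. The level-one part of $\Theta_1$ is
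$$\kappa_x\partial_y\otimes y-x\otimes\kappa_y\partial_x.$$
Its projections to the two copies of $\operatorname{Hom}(L_{\mathbf c},L_{\mathbf c'})$ are nonzero pure tensors, by the check above and its analogue with $x,y$ interchanged. For the diagonal torus of the algebraic group, their first factors have the different weights $(2-p)\operatorname{wt}(x)$ and $\operatorname{wt}(x)$. So the two projections are linearly independent. By the density theorem, $\mathcal G_1$ contains both copies.

**Step 3: the two extreme monomials.**

Let $\omega$ be the monomial of top degree, and let $K$ be the span of all monomials other than $1$ and $\omega$. Then $K$ consists of the functions that vanish at $0$ and have sum zero. Hence $k[V]=k1\oplus K\oplus k\delta_0$ as an $\mathrm{Sp}(V)$-module.

Since $\mathcal E_v$ lowers total degree in $T^{\otimes t}$ by $(p-1)|v|$, the algebra $\mathcal E$ preserves the flag $k1\subset k1+K\subset k[V]$. The associated graded module is therefore an $\mathcal E$-module, and it is isomorphic to $k[V]$ for $\mathrm{Sp}(V)$.

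Identify this graded module with $T^{\otimes t}$ by means of the monomials. An element of positive level now acts with its matrix entries out of $\omega$ and into $1$ deleted. This does not affect $\mathcal E_{\mathbf 1_j}$, which raises the degree in factor $j$. Let $\bar{\mathcal G}\subseteq\bar{\mathcal E}$ be the images of $\mathcal G$ and $\mathcal E$ for this action. The algebra $\bar{\mathcal E}$ is still graded.

**Step 4: $\bar{\mathcal E}$ is generated in levels $0$ and $1$.**

Let $|v|\ge2$. The space $\mathcal E_v$ is spanned by tensors $\varphi=\bigotimes\varphi_i$ with the following property: whenever $(v_i,v_{i+1})\ne(0,0)$, the map $\varphi_i$ is a matrix unit from a monomial of some degree $\lambda_i$ to a monomial of degree $\lambda_i+v_i-pv_{i+1}$. Suppose that $\varphi$ is nonzero in $\bar{\mathcal E}$. We claim that there is a $j$ with
$$v_j>0,\qquad\lambda_{j-1}\ge p,\qquad\lambda_j<2R.$$

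We first arrange the first two conditions. If $v\ne(1,\dots,1)$, choose $j$ with $v_j>v_{j-1}$, or any $j$ if $v$ is constant. Then $\lambda_{j-1}\ge pv_j-v_{j-1}\ge p$. If $v=(1,\dots,1)$, some $\lambda_{j-1}$ is at least $p$, since otherwise $\varphi$ maps into $k1$.

If now $\lambda_j=2R$, then $v_{j+1}>0$, so the first two conditions also hold for $j+1$. Replace $j$ by $j+1$ and repeat. This stops, since otherwise $\varphi$ would be supported on $\omega$. The claim follows.

By the claim there are monomials of degrees $\lambda_{j-1}-p$ and $\lambda_j+1$. Factor $\varphi_{j-1}$ and $\varphi_j$ through such monomials. If one of these two digits is not incident with an edge in $\operatorname{supp}(v-\mathbf 1_j)$, use the target monomial itself there, followed by the identity. This shows that $\varphi\in\mathcal E_{v-\mathbf 1_j}\,\mathcal E_{\mathbf 1_j}$, and Step 4 follows by induction.

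**Conclusion.** By Steps 1, 2 and 4, every homogeneous element of $\bar{\mathcal E}$ lies in $\bar{\mathcal G}$ modulo higher levels. Downward induction on the level gives $\bar{\mathcal G}=\bar{\mathcal E}$. So the submodules are exactly the subspaces stable under $\mathcal E_0$ and all $\mathcal E_{\mathbf 1_j}$. These were identified after (9). ∎
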